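\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, margin=1.2in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}From negative moments to convex functions: sharp Khinchin-type inequalities for $n$ uniform random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every convex function of the square of a normalised weighted sum of $n$ independent uniform random variables has its largest expectation at a sum with two equal weights or with $n$ equal weights. In particular, we find for every $n$ the best constant and all extremisers in the inequality of Chasapis, K\"onig and Tkocz for negative moments.
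\end{abstract}

\section{Introduction}

Ball's cube slicing theorem \cite{Ball} is a bound on a density. Let $U_1,U_2,\dots$ be independent random variables uniform on $[-1,1]$ and put
\[
S_a=\sum_{k=1}^n a_kU_k \quad (a\in\R^n),\qquad T_n=\frac{U_1+\dots+U_n}{\sqrt n}.
\]
The theorem says that for a unit vector $a$, the density of $S_a$ at the origin does not exceed that of $T_2$. Chasapis, K\"onig and Tkocz \cite{CKT} obtained it as the limit $p\to1-$ of the Khinchin-type inequality
\begin{equation}\label{eq:CKT}
\E|S_a|^{-p}\leq\max\{c_2(p),c_\infty(p)\},\qquad 0<p<1.
\end{equation}
Here $c_n(p)=\E|T_n|^{-p}$, $c_\infty(p)=\E|Z/\sqrt3|^{-p}$ and $Z$ is a standard Gaussian random variable. By Lemma 7 of \cite{CKT}, $c_\infty-c_2$ is positive on $(0,p_0)$ and negative on $(p_0,1)$, where $p_0=0.793\ldots$ Sharp dimension-free constants were later found for moments of order in $(0,1)$ \cite{CGT}, and for negative moments of sums of vectors uniform on $S^3$ \cite{CST} and on $S^1$ \cite{RTW}. Tang and Tkocz \cite{TT} recently proved Ball's theorem without Fourier analysis.

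Inequality \eqref{eq:CKT} leaves two questions. The first is to find the best constant for a given $n$, since for $p<p_0$ the bound is approached only as $n\to\infty$. For moments of order at least $1$, the Schur-convexity theorem of Lata\l a and Oleszkiewicz \cite{LO} gives the answer (see \cite{BC,KK} for spheres). For orders in $(-p_0,1)$ we are not aware of an answer in the literature. The analogous question for random signs is pointed out in \cite{BE}. The second question is whether the competition between two extremisers is special to power functions. We answer both with one theorem.

The next section contains the statements. It is followed by an outline of the argument, the auxiliary lemmas and the proofs. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell_1$ norm. The vectors $\xi,\xi_1,\xi_2,\dots$ are uniform on the unit sphere $S^2$ in $\R^3$, the vector $\zeta$ is uniform on the unit ball in $\R^3$, and all are independent. The densities of $S_a$ and $T_n$ are $f_a$ and $f_n$.

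\section{Results}

Call $\varphi\colon(0,\infty)\to\R$ \emph{admissible} if it is convex and $\int_0^1|\varphi(t^2)|\dd t<\infty$. The latter condition just says that $\E\varphi(S_a^2)$ is finite. Here is our main result.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $\varphi$ be admissible. For every unit vector $a$ in $\R^n$,
\begin{equation}\label{eq:main}
\E\varphi(S_a^2)\leq\max\big\{\E\varphi(T_2^2),\ \E\varphi(T_n^2)\big\}.
\end{equation}
If $\varphi$ is strictly convex, equality can hold only if, up to signs and a permutation, $a=\frac1{\sqrt2}(1,1,0,\dots,0)$ or $a=\frac1{\sqrt n}(1,\dots,1)$.
\end{theorem}

The choice $\varphi(u)=u^{-p/2}$ gives the optimal form of \eqref{eq:CKT} for each $n$. The constants are explicit, since $n$ integrations give
\begin{equation}\label{eq:cn}
c_n(p)=\frac{2^{1-n}n^{p/2}}{(1-p)(2-p)\cdots(n-p)}\sum_{0\leq j<n/2}(-1)^j\binom nj(n-2j)^{n-p}.
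\end{equation}

\begin{corollary}\label{cor:khin}
Let $p\in(0,1)$ and $n\geq2$. The best constant in the inequality
\[
\E\left|\sum_{k=1}^na_kU_k\right|^{-p}\leq C_{p,n}\left(\sum_{k=1}^na_k^2\right)^{-p/2}
\]
is $C_{p,n}=\max\{c_2(p),c_n(p)\}$. We have $c_3(p)<c_2(p)$, and the sequence $(c_n(p))_{n\geq3}$ increases strictly to $c_\infty(p)$. There are numbers $0<p_4<p_5<\cdots$ converging to $p_0$ such that for $n\geq4$, $c_n-c_2$ is positive on $(0,p_n)$ and negative on $(p_n,1)$.
\end{corollary}

Thus we recover \eqref{eq:CKT}, with a strictly smaller constant for every $n$ when $p<p_0$. The dimension-free inequality itself holds for all convex functions.

\begin{corollary}\label{cor:gauss}
For every admissible $\varphi$, we have $\E\varphi(T_3^2)\leq\E\varphi(T_4^2)\leq\dots\leq\E\varphi(Z^2/3)$. Hence, for every unit vector $a$,
\[
\E\varphi(S_a^2)\leq\max\big\{\E\varphi(T_2^2),\ \E\varphi(Z^2/3)\big\}.
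\]
\end{corollary}

Matrix coefficients are allowed too, which strengthens Corollary 4 of \cite{CKT}.

\begin{corollary}\label{cor:matrix}
Let $n\geq 2$ and let $A_1,\dots,A_n$ be real $d\times3$ matrices whose Hilbert--Schmidt norms satisfy $\sum\|A_k\|_{HS}^2=1$. Then \eqref{eq:main} holds with $\|\sum_{k=1}^nA_k\xi_k\|^2$ in place of $S_a^2$.
\end{corollary}

\begin{remark}
With $\varphi(u)=-u^{q/2}$ and $\varphi(u)=-\log u$, we get the sharp bound $\|S_a\|_{L_q}\geq\min\{\|T_2\|_{L_q},\|T_n\|_{L_q}\}$ for $0\leq q<2$, which refines \cite{CGT}. With $\varphi(u)=t^{-3}(t^2-u)_+$ and $t\to0+$, Corollary \ref{cor:gauss} gives Ball's theorem, and also the monotonicity of diagonal sections from \cite{BFG} in its non-strict form.
\end{remark}

\section{Proof overview}

It is enough to compare the functions
\[
\Pi_a(t)=\E(t^2-S_a^2)_+,\qquad \Pi_n(t)=\E(t^2-T_n^2)_+,\qquad t>0,
\]
that is, to work with the convex order of the squares. (For projections of $\ell_p$ balls, this order is studied in \cite{Fa}.) We put $\Delta_n=\Pi_n-\Pi_2$. As in \cite{KK,CKT}, we view $S_a$ as a coordinate of $\sum a_k\xi_k$.

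\emph{Step I (Section \ref{sec:pair}).} Following \cite{LO}, we try to average two squared weights. This does not always increase $\Pi_a$. We show that it does for the two largest weights and, once these are equal, for any two of the others. Only the vectors $(\alpha,\alpha,\beta,\dots,\beta)$ remain. They form the curve on which Ambrus and G\'argy\'an \cite{AG} found non-diagonal critical sections of the cube.

\emph{Step II (Sections \ref{sec:formula}--\ref{sec:four}).} For $n=3,4$ and $a$ inside this curve, we find $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:dom}
\Pi_a\leq(1-\kappa)\Pi_2+\kappa\Pi_n\quad\text{on }(0,\infty).
\end{equation}
Away from $T_2$, we mostly count intersections of densities, a technique used for uniform random variables in \cite{ENT}. Near $T_2$, we reduce \eqref{eq:dom} to a few polynomial inequalities in one variable. For $n=3$ there is little room: numerically, the constant $8.77$ in Lemma \ref{lm:num} cannot be moved by $0.02$ in either direction.

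\emph{Step III (Section \ref{sec:end}).} Inequality \eqref{eq:dom} for three summands survives the addition of two or more summands with equal weights. This settles all $n\geq5$ with no further computation.

\section{Technical lemmas}

We count sign changes with the following form of Rolle's theorem. Suppose that $\psi$ vanishes for large arguments and that $\psi'$ is a function or a finite atomic measure. Then $\psi$ has at most as many sign changes on $(t_0,\infty)$ as $\psi'$, and strictly fewer if $\psi(t_0)=0$ and $\psi$ does not vanish identically there.

\begin{lemma}\label{lm:signs}
Let $f$ be even and continuous, zero on $[\omega,\infty)$ and positive just to the left of $\omega$, with $\int f=\int y^2f(y)\dd y=0$. Put $E(t)=\int(t^2-y^2)_+f(y)\dd y$.

(a) If $f$ has at most three sign changes on $(0,\infty)$, then $E$ has at most one, from $-$ to $+$. If also $f(0)>0$, then $E\geq0$.

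(b) If $t_0>0$, $E(t_0)\geq0$ and $f$ has at most one sign change on $(t_0,\infty)$, then $E\geq0$ on $[t_0,\infty)$.
\end{lemma}
\begin{proof}
We have $E(t)=2\int_t^\infty(y^2-t^2)f(y)\dd y$, so $E$ is positive just to the left of $\omega$. Both $E$ and $E'(t)/t=4\int_0^tf$ vanish at $0$ and on $[\omega,\infty)$. Hence $E$ has at least two sign changes fewer than $f$. If $f(0)>0$, the number of sign changes of $f$ is even. This gives (a). If (b) failed, $E'$ would take the signs $-,+,-$ on $(t_0,\infty)$, so $f$ would change sign twice there.
\end{proof}

The next three lemmas concern radial functions on $\R^3$, which we also write as functions of the radius. By Archimedes' theorem, $\|s\xi_1+c\xi_2\|^2$ is uniform on $[(s-c)^2,(s+c)^2]$. So for radial $D$, the function $D_c(y)=\E D(y+c\xi)$ is given by
\begin{equation}\label{eq:window}
D_c(s)=\E D(s\xi_1+c\xi_2)=\frac1{2sc}\int_{|s-c|}^{s+c}\rho D(\rho)\dd\rho,\qquad s,c>0.
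\end{equation}
Call a random vector in $\R^3$ \emph{decreasing} if it has a radial nonincreasing density, that is, if it is a mixture of the vectors $t\zeta$, $t>0$. Mixtures of decreasing vectors are decreasing. So are independent sums, because the volume of the intersection of two balls decreases as their centres move apart.

\begin{lemma}\label{lm:decr}
Let $c_1\geq\dots\geq c_k\geq0$ and $c_1>0$. The vector $\sum c_j\xi_j$ is decreasing if (a) $k=3$ and $c_1\leq c_2+c_3$, or if (b) $k\geq2$ and $c_1=c_2$.
\end{lemma}
\begin{proof}
(a) The density of $c_1\xi_1+c_2\xi_2$ is proportional to $\rho^{-1}\1_{[c_1-c_2,c_1+c_2]}(\rho)$. This settles the case $c_3=0$. If $c_3>0$, then by \eqref{eq:window} the density of the sum is proportional to $\ell(s)_+/s$, where
\[
\ell(s)=\min\{c_1+c_2,s+c_3\}-\max\{c_1-c_2,|s-c_3|\}.
\]
Since $\ell$ is concave and $\ell(0)=0$, this is nonincreasing.

(b) If $k\leq4$, we condition on the length of $\sum_{j\geq3}c_j\xi_j$, which is at most $2c_1$, and use (a). For $k\geq5$ we argue by induction. If $c_{k-1}+c_k\leq c_1$, conditioning on $\|c_{k-1}\xi_{k-1}+c_k\xi_k\|$ lowers $k$ by one. Otherwise the sum of the last three terms is decreasing by (a), and the sum of the others is decreasing by the inductive hypothesis.
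\end{proof}

Call a bounded, compactly supported radial function $D$ \emph{centrally positive} if $\int_{\R^3}D=0$ and, for some $\rho_0$, we have $D\geq0$ on $(0,\rho_0)$ and $D\leq0$ on $(\rho_0,\infty)$. Its integrals over centred balls are then nonnegative, so
\begin{equation}\label{eq:cp}
\E D(X)\geq0\quad\text{for every decreasing }X.
\end{equation}
Let $\mathcal S_\beta$ be the class of centrally positive $D$ with $\E D(c\xi_1+c'\xi_2)\geq0$ for all $c,c'\in(0,\beta]$.

\begin{lemma}\label{lm:closed}
(a) If $D$ is centrally positive and $D_c\geq0$ on $(0,c]$, then $D_c$ is centrally positive.

(b) If $D\in\mathcal S_\beta$ and $0<c\leq\beta$, then $D_c\in\mathcal S_\beta$.
\end{lemma}
\begin{proof}
For $s\geq c$, the integral in \eqref{eq:window} is nonnegative when $s+c\leq\rho_0$, nonpositive when $s-c\geq\rho_0$, and nonincreasing in $s$ in between. This proves (a).

For (b), it remains to show that $\E D(c_1\xi_1+c_2\xi_2+c_3\xi_3)\geq0$ when $\beta\geq c_1\geq c_2\geq c_3>0$. If $c_2+c_3\leq\beta$, we condition on $\|c_2\xi_2+c_3\xi_3\|$. Otherwise we use Lemma \ref{lm:decr}(a) and \eqref{eq:cp}.
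\end{proof}

\begin{lemma}\label{lm:D}
Let $\alpha>\beta>0$ and let $D$ be the density of $\alpha\zeta+\beta\xi$ minus the density of $\alpha\xi+\beta\zeta$. Then $D\in\mathcal S_\beta$. If $\alpha\leq2\beta$, then $(D_\beta)_\alpha$ is centrally positive.
\end{lemma}
\begin{proof}
By scaling, let $\beta=1$. By \eqref{eq:window}, $\rho D(\rho)$ is a positive multiple of the continuous function
\[
g(\rho)=\begin{cases}4\rho,&0\leq\rho\leq\alpha-1,\\ Q(\rho)=\alpha^2(\rho-\alpha)^2-(\rho-1)^2,&\alpha-1\leq\rho\leq\alpha+1,\\0,&\rho\geq\alpha+1.\end{cases}
\]
The quadratic $Q$ is convex, with roots $\alpha+1$ and $\rho_0=\frac{\alpha^2+1}{\alpha+1}>\max\{1,\alpha-1\}$. So $D$ is centrally positive.

We next show that $\int_{c-c'}^{c+c'}g\geq0$ for $0<c'\leq c\leq1$. We may assume that $c+c'>\rho_0$, so $\rho_0<2$. Put $s=c+c'-1\in(0,1]$. Since $c-c'\leq1-s$ and $g\geq0$ on $[0,1]$, the integral is at least $I(s)=\int_{1-s}^{1+s}g$. We have $I(0)=0$ and
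\[
I(1)\geq\int_0^\infty g\geq\frac1{\rho_0}\int_0^\infty\rho g(\rho)\dd\rho=0.
\]
The derivative $I'(s)=g(1+s)+g(1-s)$ is nonnegative for $s\leq\rho_0-1$, and at least $2Q(1)\geq0$ for $s\leq2-\alpha$. On the rest of $[0,1]$ it equals the convex function $Q(1+s)+4(1-s)$, whose value at $1$ is $Q(2)<0$. Hence $I$ first increases and then decreases, so $I\geq0$. Thus $D\in\mathcal S_1$.

Now let $\alpha=1+\delta$ with $0<\delta\leq1$. By Lemma \ref{lm:closed}, it suffices to show that $\E D(\alpha\xi_1+\xi_2+s\xi_3)\geq0$ for $0<s\leq\alpha$. For $s\geq\delta$, this follows from Lemma \ref{lm:decr}(a) and \eqref{eq:cp}. For $s<\delta$, two applications of \eqref{eq:window} show that the expectation is a positive multiple of $\int_0^s(J(y)+J(-y))\dd y$, where $J(y)=\int_{\alpha-1+y}^{\alpha+1+y}g$. For $0\leq y\leq\delta$, integration gives
\[
J(y)+J(-y)=\tfrac83\delta(1-\delta)+y^2\Big(2(\alpha^2-2)-\tfrac23(\alpha^2-1)y\Big).
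\]
The last bracket is at least $\frac43\alpha^2-\frac{10}3\geq-2(1-\delta)$. So the sum is at least $(1-\delta)(\frac83\delta-2\delta^2)\geq0$.
\end{proof}

The last lemma collects the polynomial inequalities for Step II. Integrating the densities of $T_2$, $T_3$ and $T_4$, we find for $0\leq t\leq\sqrt2$ that $\Pi_2(t)=\frac{2\sqrt2}3t^3-\frac14t^4$ and
\begin{align*}
\Pi_3(t)&=\begin{cases}\frac{\sqrt3}2t^3-\frac{\sqrt3}{10}t^5,&t\leq1/\sqrt3,\\[2pt] t^2-\frac13+\frac{\sqrt3}{80}(\sqrt3-t)^4(4t+\sqrt3),&t\geq1/\sqrt3,\end{cases}\\
\Pi_4(t)&=\begin{cases}\frac89t^3-\frac4{15}t^5+\frac1{12}t^6,&t\leq1,\\[2pt] t^2-\frac13+\frac1{180}(2-t)^5(5t+2),&t\geq1.\end{cases}
\end{align*}
On the same interval we define
\begin{align*}
L(t)&=-\tfrac16t^2+\tfrac{\sqrt2}3t^3-\tfrac14t^4=\tfrac1{12}t^2(\sqrt2-t)(3t-\sqrt2),\\
A(t)&=8.77\,\Delta_3(t)-L(t),\\
B(t)&=5.77\,\Delta_3(t)-L(t)-\tfrac1{540}+\tfrac{\sqrt2}{108}t^3-\tfrac9{40}(t-1)_+^4(4t+1),\\
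N(t)&=(t^{-2}-9)A(t)+9B(t),\qquad W(t)=13\Delta_4(t)-L(t).
\end{align*}

\begin{lemma}\label{lm:num}
(a) $A\geq0$ on $[0,\sqrt2]$, and $A(\sqrt2-h)\geq0.283(0.03-h)$ for $0\leq h\leq0.03$.

(b) $B\geq0$ on $[\frac13,\sqrt2]$ and $N\geq0$ on $(0,\frac13]$.

(c) $W\geq0.01$ on $[\frac12,1]$ and $W\geq0.04$ on $[1,\sqrt2]$.
\end{lemma}
\begin{proof}
On each interval below, the indicated function is a polynomial $\sum e_js^j$ in the indicated variable $s$. The coefficients are given with error less than $10^{-5}$. Row 7 also has $e_6=-13/36$.
\begin{center}\footnotesize\setlength{\tabcolsep}{4pt}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc|rrrrrr}
&&$t$&$s$&$e_0$&$e_1$&$e_2$&$e_3$&$e_4$&$e_5$\\\hline
1&$A/t^2$&$(0,\frac1{\sqrt3}]$&$t-0.345$&$0.00005$&$-0.00187$&$0.87033$&$-1.51901$&$0$&$0$\\
2&$A$&$[\frac1{\sqrt3},\sqrt2]$&$t-1.3$&$0.00009$&$-0.00912$&$0.84741$&$2.53710$&$2.44615$&$0.75950$\\
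3&$B$&$[\frac13,\frac1{\sqrt3}]$&$t-\frac13$&$0.00007$&$-0.00029$&$0.02350$&$0.24488$&$0.02684$&$-0.99939$\\
4&$B$&$[\frac1{\sqrt3},1]$&$1-t$&$0.01131$&$0.03179$&$-0.08497$&$-0.38160$&$0.94536$&$-0.49970$\\
5&$B$&$[1,\sqrt2]$&$\sqrt2-t$&$0.00051$&$0.01575$&$-0.08020$&$0.60285$&$-1.00870$&$0.40030$\\
6&$N$&$(0,\frac13]$&$\frac13-t$&$0.00059$&$0.00379$&$0.34655$&$3.13185$&$1.04423$&$-4.67654$\\
7&$W$&$[1,\sqrt2]$&$\sqrt2-t$&$0.04519$&$-0.11061$&$2.27095$&$-5.54888$&$4.17970$&$-0.40254$
\end{tabular}
\end{center}
Write each polynomial as $e_0+e_1s+s^2r(s)$.

\emph{Rows 1 and 3.} We have $r\geq r_0$ with $r_0=0.5$ and $r_0=0.023$ respectively. In both rows $e_1^2<4e_0r_0$.

\emph{Row 2.} The cubic $r$ is increasing for $s\geq-0.723$ and $r(-0.723)>0.004$, so $A>0$ when $s\leq0$. For $s\geq0$, we have $A\geq0.00008-0.0092s+0.847s^2>0$. If $t=\sqrt2-h$ with $h\leq0.03$, then $s\geq0.114-h\geq0.084$, and so $A\geq0.7s^2\geq0.009-0.16h\geq0.283(0.03-h)$.

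\emph{Row 4.} Here $0\leq s\leq0.423$ and $r\geq-0.085-0.3817s+0.733s^2\geq-0.135$. The concave function $0.0113+0.0317s-0.135s^2$ is positive at $0$ and at $0.423$.

\emph{Row 5.} Here $0\leq s\leq0.415$, so $B\geq s(0.0157-0.0803s+0.18s^2)\geq0$.

\emph{Row 6.} The cubic term dominates the only negative term.

\emph{Row 7.} For $0\leq s\leq0.415$, we have $r\geq2.27-5.55s+3.95s^2\geq0.64$. Hence $W\geq0.045-0.111s+0.64s^2\geq0.04$.

Finally, let $t\in[\frac12,1]$. The function $\Delta_4(t)/t^3=\frac89-\frac{2\sqrt2}3+\frac t4-\frac4{15}t^2+\frac1{12}t^3$ is concave there and exceeds $0.0127$ at both endpoints. By the AM--GM inequality, $L(t)/t^3\leq\frac{\sqrt2}3-\frac1{\sqrt6}<0.064$. So $W\geq0.1t^3\geq0.01$.
\end{proof}

\section{Proofs}

By symmetry, we take all weights to be nonnegative.

\subsection{Averaging two weights}\label{sec:pair}

\begin{proposition}\label{prop:pair}
Let $a=(\alpha,\beta,c_1,\dots,c_k)$ with $\alpha>\beta>0$. Then
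\[
\frac{\partial\Pi_a(t)}{\partial(\beta^2)}\geq\frac{\partial\Pi_a(t)}{\partial(\alpha^2)},\qquad t>0,
\]
in each of the following cases:

(i) $c_j\leq\beta$ for every $j$;

(ii) the two largest $c_j$ are equal and positive;

(iii) $a=(\alpha,\beta,\alpha,\beta)$ and $\alpha\leq2\beta$.
\end{proposition}
\begin{proof}
Put $X=\sum c_j\xi_{j+2}$. By Archimedes' theorem and rotational invariance, $\Pi_a(t)=\E\Psi(\alpha\xi_1+\beta\xi_2+X)$, where $\Psi(y)=\E(t^2-\|y\|^2U_1^2)_+$. This function equals $t^2-\|y\|^2/3$ for $\|y\|\leq t$ and $2t^3/(3\|y\|)$ otherwise. It has a Lipschitz gradient, and its Laplacian is $-2\cdot\1_{\{\|y\|<t\}}$. As in \cite{BC}, the divergence theorem gives
\[
\frac{\partial}{\partial(\alpha^2)}\E\Psi(y+\alpha\xi)=-\frac13\Prob(\|y+\alpha\zeta\|\leq t).
\]
With $D$ as in Lemma \ref{lm:D}, it follows that
\[
\frac{\partial\Pi_a(t)}{\partial(\beta^2)}-\frac{\partial\Pi_a(t)}{\partial(\alpha^2)}=\frac13\int_{\|y\|\leq t}\E D(y+X)\dd y=\frac{4\pi t^3}9\,\E D(t\zeta+X).
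\]
In cases (i) and (iii), the function $y\mapsto\E D(y+X)$ is centrally positive by Lemmas \ref{lm:closed} and \ref{lm:D}. In case (ii), $t\zeta+X$ is decreasing by Lemma \ref{lm:decr}(b), and we use \eqref{eq:cp}.
\end{proof}

\subsection{A formula for two equal weights}\label{sec:formula}

Until the end of Section \ref{sec:four}, $n$ is $3$ or $4$, and $a=(\frac x2,\frac x2,\beta,\dots,\beta)$ is a unit vector with $0<\beta<\frac x2$. Put $Y=\beta(U_3+\dots+U_n)$ and $\e=(n-2)\beta^2$. Then $x^2=2(1-\e)$, $\E Y^2=\e/3$ and $|Y|\leq x$.

It suffices to prove \eqref{eq:dom} on $(0,\sqrt2]$. Indeed, for $y\geq\sqrt2$ we have $f_2(y)=0$, while $f_a(y)$ and $f_n(y)$ are multiples of $(\|a\|_1-y)_+^{n-1}$ and $(\sqrt n-y)_+^{n-1}$. As $\|a\|_1<\sqrt n$, Lemma \ref{lm:signs}(b) applies to $(1-\kappa)f_2+\kappa f_n-f_a$ with $t_0=\sqrt2$.

Fix $t\in(0,\sqrt2]$. Let $G$ be the even function with $G(0)=0$ and $G''(y)=(t^2-y^2)_+$. For $y\geq0$,
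\[
G(y)=\tfrac23t^3y-\tfrac14t^4+H(y),\qquad H(y)=\tfrac1{12}(t-y)_+^3(3t+y).
\]
Integrating over $U_1$ and $U_2$ gives $(1-\e)\Pi_a(t)=\E G(x+Y)-\E G(Y)$. Therefore
\begin{equation}\label{eq:M}
M:=\frac{1-\e}\e\big(\Pi_a(t)-\Pi_2(t)\big)=\frac{2\sqrt2}3\cdot\frac{\sqrt{1-\e}}{1+\sqrt{1-\e}}\,t^3-\frac{t^4}4-\frac{\E G(Y)}\e+R,
\end{equation}
where $R=\E H(x+Y)/\e$. We have $\frac{\sqrt{1-\e}}{1+\sqrt{1-\e}}\leq\frac12-\frac\e8$. Also $G(y)\geq\frac12t^2y^2-\frac1{12}y^4$, with equality for $|y|\leq t$. Hence
\begin{equation}\label{eq:Mbound}
M\leq L(t)-\frac{\sqrt2}{12}\e t^3+\frac{\E Y^4}{12\e}+R.
\end{equation}
Note that the inequality $M\leq k\Delta_n(t)$ is exactly \eqref{eq:dom} at $t$ with $\kappa=k\e/(1-\e)$.

\subsection{Three summands}

\begin{proposition}\label{prop:three}
If $a=(\frac x2,\frac x2,b)$ is a unit vector with $0<b<\frac x2$, then \eqref{eq:dom} holds with $n=3$ for some $\kappa\in(0,1]$.
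\end{proposition}
\begin{proof}
\emph{Case $b\leq\frac13$.} Here $\e=b^2$ and $\E Y^4=\e^2/5$. We take $k=8.77-27\e$. Then $0<k\e<0.72$, so $\kappa\in(0,1)$. Since $x-b\geq1$ and $x+b\geq\sqrt2$, we have
\[
R=R_b=\frac{u^4(5t-u)}{120b^3},\qquad u=(t-x+b)_+\leq(t-1)_+.
\]
In particular, $R_{1/3}=\frac9{40}(t-1)_+^4(4t+1)$. Thus \eqref{eq:Mbound} reads
\begin{equation}\label{eq:affine}
k\Delta_3(t)-M\geq(1-9\e)A(t)+9\e\big(B(t)+R_{1/3}\big)-R_b.
\end{equation}
We show that the left side is nonnegative in three ranges of $t$.

Suppose that $b\leq t\leq1$. Then $R_b=R_{1/3}=0$, and the right side of \eqref{eq:affine} is affine in $\e$. By Lemma \ref{lm:num}, it is nonnegative at $\e=0$ and at $\e=\min\{t^2,\frac19\}$, hence also in between.

Suppose that $t\leq b$. Then $R=0$ and $\E G(Y)/\e=\frac{t^3}{3b}-\frac{t^4}{4b^2}+\frac{t^5}{15b^3}$. By \eqref{eq:M}, $k\Delta_3(t)-M\geq t^3P(t)$ for the quadratic polynomial
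\[
P(t)=k\frac{\Delta_3(t)}{t^3}-\frac{\sqrt2}3\Big(1-\frac\e4\Big)+\frac t4+\frac1{3b}-\frac t{4b^2}+\frac{t^2}{15b^3}.
\]
At $t=b$ this bound agrees with \eqref{eq:affine}, so $P(b)\geq0$. Moreover, $P''=\frac2{15b^3}-\frac{\sqrt3}5k>0$. With $v=\frac13-b\in[0,\frac13]$, we have $\frac7{60b^2}\geq1.05+6.3v$ by convexity, and
\[
k\Big(\frac14-\frac{\sqrt3}5b\Big)\leq(5.77+18v-27v^2)(0.135+0.35v)\leq0.78+5.4v.
\]
Hence $P'(b)=\frac14-\frac7{60b^2}+k(\frac14-\frac{\sqrt3}5b)<0$. So $P\geq P(b)\geq0$ on $[0,b]$.

Suppose that $1<t\leq\sqrt2$, and put $h=\sqrt2-t$. We claim that $(R_b-A(t))/b^2$ is nondecreasing in $b\in(0,\frac13]$, where $x=\sqrt{2-2b^2}$ varies with $b$. This gives $R_b\leq(1-9\e)A(t)+9\e R_{1/3}$, so the right side of \eqref{eq:affine} is at least $9\e B(t)\geq0$. The claim says that $R_b-\frac b2\partial_bR_b\leq A(t)$, which is clear if $u=0$. If $u>0$, then
\[
R_b-\frac b2\partial_bR_b=\frac{u^3(5t-u)}{48b^3}\left(u-\frac{4t-u}{5t-u}\Big(b+\frac{2b^2}x\Big)\right).
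\]
From $u\leq t-1$ we get $\frac{4t-u}{5t-u}\geq\frac{3t+1}{4t+1}\geq0.787$. From $\frac43\leq x\leq\sqrt2$ we get $\frac2x\geq\sqrt2$ and $u=b+\frac{2b^2}{\sqrt2+x}-h\leq b+0.728b^2-h$. So the large bracket is at most $0.213b-0.384b^2-h\leq0.03-h$. The factor before it is at most $1.2427^3\cdot5\sqrt2/48<0.283$. Lemma \ref{lm:num}(a) now proves the claim.

\emph{Case $\frac13<b<c$, where $c=\frac1{\sqrt3}$.} Write $\phi_b=f_a$, so that $\phi_c=f_3$. On $(0,\infty)$,
\[
\phi_b''=w(b)\Big(-\1_{(0,b)}+\tfrac12\1_{(x-b,x+b)}\Big),\qquad w(b)=\frac1{bx^2}.
\]
We also put $m(b)=\phi_b(0)=\frac1x-\frac b{2x^2}$. Differentiation gives
\[
w'(b)=-\frac{x^2-4b^2}{b^2x^4}<0,\qquad m'(b)=-\frac{(x-2b)^2}{2x^4}.
\]
Choose $\theta\in(0,1)$ with $w(b)=\theta w(\frac13)+(1-\theta)w(c)$, and let $f=\theta\phi_{1/3}+(1-\theta)\phi_c-\phi_b$. Between the consecutive points
\[
0<\tfrac13<b<c<x-b<1<\tfrac53<x+b<\sqrt3,
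\]
the signs of $f''$ are $0,+,-,+,-,0,-,+$. As $f'(0)=0$, both $f'$ and $f$ have at most three sign changes on $(0,\infty)$.

We check that $f(0)>0$. Let
\[
\gamma=\frac{m(1/3)-m(c)}{w(1/3)-w(c)}=\frac{21/32-3\sqrt3/8}{27/16-3\sqrt3/4}=0.0173\ldots<\frac1{54}.
\]
In terms of $\tau=b/x\in(\frac14,\frac12)$, which increases with $b$,
\[
\frac{m'}{w'}-\gamma=\frac{\tau^2(1-2\tau)-\gamma(1+2\tau^2)(1+2\tau)}{(1+2\tau^2)(1+2\tau)}.
\]
The numerator is concave on $[\frac14,\frac12]$. It is positive at $\frac14$, since $\gamma<\frac1{54}$, and negative at $\frac12$. So $m-\gamma w$ first strictly decreases and then strictly increases on $[\frac13,c]$. Its values at the two endpoints are equal, hence $m(b)<\theta m(\frac13)+(1-\theta)m(c)$, that is, $f(0)>0$.

Lemma \ref{lm:signs}(a) gives $\Pi_a\leq\theta\Pi_{(2/3,2/3,1/3)}+(1-\theta)\Pi_3$. It remains to apply the first case with $b=\frac13$.
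\end{proof}

\subsection{Four summands}\label{sec:four}

\begin{proposition}\label{prop:four}
If $a=\frac12(x,x,z,z)$ is a unit vector with $0<z<x$, then \eqref{eq:dom} holds with $n=4$ for some $\kappa\in(0,1]$.
\end{proposition}
\begin{proof}
Here $x^2+z^2=2$, $\e=z^2/2$ and $\E Y^4=4\e^2/15$. Put $z_0=\frac{\sqrt3-1}2$, which corresponds to $x_0=\frac{\sqrt3+1}2$ and $\e_0=\frac{2-\sqrt3}4<0.067$.

\emph{Case $z\geq x/2$.} By Proposition \ref{prop:pair}(iii), $\Pi_a$ does not decrease as $z$ increases to $1$. So $\Pi_a\leq\Pi_4$.

\emph{Case $z_0\leq z<x/2$.} Let $f=f_4-f_a$. We have
\[
f_a^{(4)}=(xz)^{-2}(\delta_{-x}-2\delta_0+\delta_x)*(\delta_{-z}-2\delta_0+\delta_z),
\]
and the same formula with $x=z=1$ gives $f_4^{(4)}$. On $(0,\infty)$, from left to right, $f^{(4)}$ has a positive atom at $z$, negative atoms at $1$ and $x-z$ (in either order), and atoms of signs $+,-,+$ at $x$, $x+z$ and $2$. This makes four sign changes. Since $f'(0)=0$, the function $f$ has at most three. Next, $f(0)=\frac23-\frac1x+\frac z{3x^2}$ has the sign of
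\[
z^2-(3x-2x^2)^2=2(x-1)^2(1+2x-2x^2),
\]
which is positive for $1<x<x_0$. Lemma \ref{lm:signs}(a) gives $\Pi_a\leq\Pi_4$ for $z>z_0$, and by continuity for $z=z_0$.

\emph{Case $z<z_0$.} We take $k=(1-\e_0)/\e_0=7+4\sqrt3>13$, so that $\kappa\in(0,1)$. Since $x-z>1$, we have $R=0$ for $t\leq1$.

Let $t\leq\frac12$. The previous case gives $M\leq k\Delta_4(t)$ at $\e=\e_0$, so it suffices to show that $M$ increases with $\e$ on $(0,\e_0]$. The first term in \eqref{eq:M} has derivative at least $-0.13t^3$. The derivative of $-\E G(Y)/\e$ is $\e^{-2}\E[G(Y)-\frac12YG'(Y)]$. Now $G(y)-\frac12yG'(y)$ equals $\frac1{12}y^4$ for $|y|\leq t$, and equals $\frac13t^3|y|-\frac14t^4\geq\frac1{12}t^3|y|$ otherwise. In both cases it is at least $\frac23t^3y^4$ when $|y|\leq\frac12$. As $|Y|\leq z_0<\frac12$, we obtain $\partial_\e M\geq(\frac8{45}-0.13)t^3>0$.

Let $\frac12\leq t\leq\sqrt2$. Then $L(t)\geq0$, so $\Delta_4(t)\geq0$ by Lemma \ref{lm:num}(c). Hence it suffices to show that $M-L(t)\leq W(t)$. For $t\leq1$, \eqref{eq:Mbound} gives $M-L(t)\leq\e/45<0.01$. For $t\geq1$, it gives $M-L(t)\leq R$. We have $H(y)\leq\frac t3(t-y)_+^3$, and the density of $Y$ at $y$ is at most $(z+y)_+/z^2$. Therefore
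\[
R\leq\frac{t\,(t-x+z)_+^5}{30z^4}\leq\frac{\sqrt2}{30}\,z_0\Big(1+\frac{z_0}{\sqrt2+x_0}\Big)^5<0.033.
\]
Lemma \ref{lm:num}(c) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

By considering $\varphi(u)+\delta u^2$ and letting $\delta\to0+$, we may assume that $\varphi$ is strictly convex. Taylor's formula gives an affine function $\ell$ and a positive measure $\mu$ on $(0,\sqrt n]$, charging every subinterval, such that
\begin{equation}\label{eq:taylor}
\varphi(u)=\ell(u)+\int(t^2-u)_+\dd\mu(t),\qquad 0<u\leq n.
\end{equation}
Admissibility means that $\int t^3\dd\mu(t)<\infty$. For unit vectors $a$, we have
\[
F(a):=\E\varphi(S_a^2)=\ell(1/3)+\int\Pi_a\,\dd\mu.
\]
Since $f_a\leq\sqrt n/2$, we have $\Pi_a(t)\leq\sqrt n\,t^3$. So $F$ is continuous on the unit sphere. Let $a$ be any maximiser, with $a_1\geq\dots\geq a_n\geq0$.

We first note that there are no unit vectors $a',a''$ in $\R^n$ and $\kappa\in(0,1]$ with
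\begin{equation}\label{eq:improve}
\Pi_a\leq(1-\kappa)\Pi_{a'}+\kappa\Pi_{a''},\qquad\|a''\|_1>\|a\|_1.
\end{equation}
Indeed, $\Pi_a(t)=t^2-\frac13+\E(S_a^2-t^2)_+$, and likewise for $a'$ and $a''$. So the first inequality would be strict for $\|a\|_1<t<\|a''\|_1$, and we would get $F(a)<(1-\kappa)F(a')+\kappa F(a'')$.

Suppose that $a_1>a_2$. We move $a_1^2$ and $a_2^2$ to their mean, keeping their sum fixed. Proposition \ref{prop:pair}(i) applies along the way, which gives \eqref{eq:improve} with $\kappa=1$. Hence $a_1=a_2$, and we are done if $n=2$. If $a_3>a_n$, we do the same with $a_3$ and $a_n$, using Proposition \ref{prop:pair}(ii). Hence $a=(\alpha,\alpha,\beta,\dots,\beta)$, and it remains to exclude $0<\beta<\alpha$.

For $n=3,4$, Propositions \ref{prop:three} and \ref{prop:four} give \eqref{eq:improve}. Let $n\geq5$. Then $X=\beta(\xi_4+\dots+\xi_n)$ is decreasing by Lemma \ref{lm:decr}(b). So $t\zeta+X$ is a mixture of the vectors $r\zeta$, $r>0$. The first coordinate of $r\zeta$ has density proportional to $(r^2-y^2)_+$. Comparing first coordinates, we find for each $t$ a positive measure $\nu_t$ such that
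\[
\E\Big(t^2-\big(y+\beta(U_4+\dots+U_n)\big)^2\Big)_+=\int(r^2-y^2)_+\dd\nu_t(r),\qquad y\in\R.
\]
Thus $\Pi_{(v,\beta,\dots,\beta)}(t)=\int\Pi_v\,\dd\nu_t$ for every $v\in\R^3$. We apply Proposition \ref{prop:three}, rescaled, to $v=(\alpha,\alpha,\beta)$ and integrate against $\nu_t$. This gives \eqref{eq:improve}, where $a'$ and $a''$ arise from $a$ by replacing $v$ with $\frac{\|v\|}{\sqrt2}(1,1,0)$ and $\frac{\|v\|}{\sqrt3}(1,1,1)$. Hence $\beta=0$ or $\beta=\alpha$.\hfill$\square$

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Let $n\geq3$ and consider the unit vectors $(\alpha,\dots,\alpha,\beta)$ in $\R^{n+1}$ as $\beta$ increases from $0$ to $(n+1)^{-1/2}$. Proposition \ref{prop:pair}(ii) applies along this curve, so $\Pi_n\leq\Pi_{n+1}$. By the central limit theorem, $\Pi_n(t)$ increases to $\E(t^2-Z^2/3)_+$. Formula \eqref{eq:taylor} holds with a positive measure for every admissible $\varphi$, and its right side is at most $\varphi(u)$ for $u>n$. The assertions follow.
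\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:khin}]
The value of $C_{p,n}$ is given by Theorem \ref{thm:main}. We have
\[
c_n(p)=\frac{p(p+2)}2\int_0^\infty\Pi_n(t)t^{-p-3}\dd t.
\]
By the previous proof and since $\Pi_n\neq\Pi_{n+1}$, the sequence $(c_n(p))_{n\geq3}$ increases strictly to $c_\infty(p)$. The sign of $c_n(p)-c_2(p)$ is that of $I_n(p)=\int_0^\infty\Delta_n(t)t^{-p-3}\dd t$, a continuous function on $[0,1)$.

Let $n\geq3$. The measure $f_n^{(n)}$ has $n+1$ atoms. By Rolle's theorem, $f_n''$ changes sign at most twice on $\R$, hence at most once on $(0,\infty)$. On this half-line, $f_2'=-\frac12\1_{(0,\sqrt2)}$ and $f_n'\leq0$. So $f_n'-f_2'$, and therefore $f_n-f_2$, has at most three sign changes there.

If $I_n\leq0$ somewhere, then by Lemma \ref{lm:signs}(a), $\Delta_n$ changes sign exactly once, from $-$ to $+$, at some $t_n>0$. In that case $t_n^pI_n(p)$ is strictly decreasing in $p$. Differentiating \eqref{eq:cn} at $p=0$ gives
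\[
I_3(0)=\tfrac13+\tfrac12\log2-\tfrac58\log3<0,\qquad I_4(0)=\tfrac7{12}-\tfrac56\log2>0.
\]
Thus $I_3<0$ on $(0,1)$. For $n\geq4$, we have $I_n(0)\geq I_4(0)>0$, and $I_n(p_0)<0$ because $c_n(p_0)<c_\infty(p_0)=c_2(p_0)$. So $I_n$ has a unique zero $p_n$, which lies in $(0,p_0)$. As $c_n$ increases strictly to $c_\infty$, and $c_\infty>c_2$ on $(0,p_0)$, the numbers $p_n$ increase strictly to $p_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
By Archimedes' theorem, the $j$-th coordinate of $\sum A_k\xi_k$ has the form $\sigma_jX_j$, where $X_j$ is distributed as $S_a$ for some unit vector $a$ in $\R^n$ depending on $j$, and $\sum\sigma_j^2=1$. By convexity, $\varphi(\sum\sigma_j^2X_j^2)\leq\sum\sigma_j^2\varphi(X_j^2)$. We apply Theorem \ref{thm:main} to each term.
\end{proof}

\section{Conclusion}

For every $n$, the sums $T_2$ and $T_n$ suffice to maximise every convex function of $S_a^2$. Together with \cite{LO}, this determines the best constants in the $L_q$--$L_2$ comparison for $n$ uniform summands for all $q>-1$. The phase transition at $p_0$ found in \cite{CKT} is the limit of the transitions at $p_n$.

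We have not treated vectors uniform on spheres of other dimensions. Lemmas \ref{lm:decr}--\ref{lm:D} rest on \eqref{eq:window}, which is special to $\R^3$. It would be interesting to know whether the inequalities of \cite{CST} have a similar form for each fixed $n$.

\end{document}
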